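# Ground states and gapped minima of mean-field vector glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy minima of the pure $p$-spin glass with $m$-component unit spins. Replica calculations predict that its deep minima are stable but gapless, and that rare gapped minima exist beside them. We prove, for all $m\ge3$ and $p\ge3$, that the one-step replica symmetry breaking ground-state energy is exact. The true ground state has a positive replicon, a pseudogap $\lambda^{m-1}$, and soft modes that condense on the weakest sites. We then count, in typical samples and near the ground state, all minima with a prescribed Hessian gap. The dominant ones have an essential singularity in their field distribution, in place of the sharp cut-off assumed so far. Opening a gap $\lambda$ costs an energy per spin proportional to $\lambda^m$, with an explicit coefficient.

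## I. Introduction

Structural glasses have soft vibrational modes that are concentrated on a few particles and reach down to zero frequency [1]. These modes become scarcer as the glass is better annealed, and special preparation protocols remove them and leave a gap [2]. One would like a microscopic model in which both gapless and gapped minima can be counted exactly.

The best understood landscape is that of the spherical $p$-spin model. Its minima have been counted on average [3] and in typical samples [4], and the Hessian at its ground state is known [5]. That Hessian is a shifted Wigner matrix, with no localized modes. Spins with finitely many components behave differently. Franz, Nicoletti and Ricci-Tersenghi [6], building on [7], treated the vector $p$-spin model with a one-step replica symmetry breaking (1RSB) ansatz. They found a band of stable minima with a pseudogap and localized soft modes. They also obtained rare gapped minima by imposing a sharp lower cut-off on the cavity fields.

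Two questions remain. The first is whether these minima are present in a typical sample. The ansatz was tested through the replicon, for particular $m$ and $p$. This test is local and does not exclude a distant solution with further symmetry breaking. For Ising spins the ansatz does fail at low temperature [8]. Rigorous counts for related models without rotation invariance [9] concern the average number of stationary points, which bounds the ground state from one side only. The second question is which gapped minima dominate, since a sharp cut-off is only one way of opening a gap. Conditioning a count on the spectral edge has been studied for marginal optima of other models [10].

In this paper we answer both questions near the ground state, for every $m\ge3$ and $p\ge3$, without replicas. We follow the strategy introduced for spherical models by Huang and Sellke [11]: a second moment truncated by an interpolation bound. For vector spins the resulting criterion has no closed form, and we verify it through a differential inequality. We also weight each minimum by its inverse Hessian determinant. This makes the second moment sharp enough to control an exact spectral gap.

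Section II defines the model and Section III treats the complexity. Sections IV and V describe the spectrum and the eigenvectors, and Section VI the gapped minima. The longer proofs are in the appendices.

## II. The model

Let $S=(S_1,\dots,S_N)$, with $S_i$ a unit vector in $\mathbb R^m$. The energy is $\mathcal H=-X$, where

$$X(S)=\frac{1}{\sqrt p\,N^{(p-1)/2}}\sum_{a_1,\dots,a_p}J_{a_1\dots a_p}S_{a_1}\cdots S_{a_p}.$$

The indices run over the $mN$ spin components, and the $J$'s are independent standard Gaussians. Thus $\mathbb E\,X(S)X(S')=Nq^p/p$, with overlap $q=S\cdot S'/N$. This is the model of [6] with $f(q)=q^p/p$. We fix $m,p\ge3$ and set

$$\theta=\frac{p-1}{p},\qquad s=(m-1)(p-1).$$

"With high probability" means with probability tending to one as $N\to\infty$. The letter $g$ denotes a standard Gaussian vector.

### A. Minima of the Hamiltonian

At a stationary point, $\partial_iX=\mu_iS_i$ for all $i$. The Hessian of $\mathcal H$ is $M=\operatorname{diag}(\mu_i)-\partial\partial X$, restricted to the $n=(m-1)N$ directions transverse to the spins. Given the gradient at $S$, the restriction of $\partial\partial X$ to $S^\perp$ is a GOE matrix with off-diagonal variance $(p-1)/N$.

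A minimum is a stationary point with $M\ge0$. Its *gap* is the lowest eigenvalue of $M$. Its *depth* is $e=X/N=\bar\mu/p$, where $\bar\mu$ is the mean of the $\mu_i$. We write $\mathcal N(e,\lambda)$ for the number of minima with depth at least $e$ and gap at least $\lambda$.

### B. Cavity fields

We use the following facts on deformed GOE matrices [12]. If the empirical law of the $\mu_i$ tends to $\nu$, the spectral law tends to a density $\rho$. The diagonal of $(M-z)^{-1}$ is described by $1/(\mu_i-\omega(z))$, where

$$z=\omega-s\int\frac{\nu(d\mu)}{\mu-\omega}.\tag{1}$$

The function $\omega(z)$ is continuous up to the real axis. There $\rho=\operatorname{Im}\omega/(\pi s)$ and $s\int|\mu-\omega|^{-2}d\nu\le1$, with equality when $\operatorname{Im}\omega>0$. The lower edge of $\rho$ is the maximum of the right side of (1) over real $\omega\le\inf\operatorname{supp}\nu$.

For a law $P$ of cavity fields $h>0$, with averages $\langle\cdot\rangle$, define

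$$\chi=(m-1)\langle h^{-1}\rangle,\quad \kappa=(m-1)\langle h^{-2}\rangle,\quad \Lambda=1-(p-1)\kappa,\quad \tau=\langle h\rangle-\chi .$$

Here $\Lambda$ is the replicon. We call $P$ *admissible* if $\Lambda\ge0$ and $\langle h^2\rangle<\infty$. Taking $z=0$ in (1) shows that $\rho$ is supported on $[0,\infty)$ exactly when $\nu$ is the law $\nu_P$ of $h+(p-1)\chi$ for some $P$ with $\Lambda\ge0$. This $P$ is unique, and $\omega(0)=(p-1)\chi$. The depth and the spectral edge are then

$$e(P)=\langle h\rangle-\theta\tau,\qquad \Delta(P)=\max_{0\le k\le\inf\operatorname{supp}P}\;k\left[1-s\left\langle\frac1{h(h-k)}\right\rangle\right].\tag{2}$$

For $z\le0$ we have $\int\log(x-z)\rho(dx)=\int\log(\mu-\omega)\,d\nu+(\omega-z)^2/2s$, as one checks by differentiating in $z$. The logarithm of the determinant per spin is therefore

$$L(P)=(m-1)\int\log x\,\rho(dx)=(m-1)\langle\log h\rangle+\tfrac12(p-1)\chi^2.\tag{3}$$

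## III. The complexity

Let $Z_j(y)=\int_0^\infty h^je^{-h^2/2+yh}dh$. The 1RSB solution of [6] is

$$P_y(h)=p_0\,h^{m-1}e^{-h^2/2+yh},\qquad \mathcal G(y)=\log\frac{Z_{m-1}(y)}{Z_{m-1}(0)}-\frac\theta2y^2,$$

with $p_0=1/Z_{m-1}(y)$, depth $e_y=\mathcal G'(y)$ and complexity $\Sigma_y=\mathcal G(y)-ye_y$. A subscript $y$ means evaluation at $P_y$. Integration by parts gives $\tau_y=y$.

The replicon $\Lambda_y$ increases with $y$, and we call $y$ *stable* if $\Lambda_y>0$. The Cramér–Rao inequality gives $\operatorname{Var}h\ge1/(1+\kappa_y)$, so $\mathcal G''=\operatorname{Var}h-\theta>0$ for stable $y$. In that range $e_y$ increases and $d\Sigma_y/de_y=-y$. Let $y_{gs}$ be the largest zero of $\Sigma_y$. A subscript $gs$ refers to this value.

**Result 1.** *For all $m,p\ge3$ we have $\Lambda_{gs}>0$, and $\max X/N\to e_{gs}$ in probability. For $y<y_{gs}$ close enough to $y_{gs}$, $N^{-1}\log\mathcal N(e_y,0)\to\Sigma_y$ in probability. All but an exponentially small fraction of these minima have their field law in any given neighborhood of $\nu_{P_y}$.*

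The proof compares two bounds on the number of minima. With $D$ the relative entropy, set

$$\Sigma[P]=\frac\theta2\tau^2-D(P|P_0).\tag{4}$$

**Upper bound (Appendix A).** *Let $\mathcal F$ be a closed set of laws and $\eta>0$. With high probability, the number of minima whose field law is in $\mathcal F$ is at most $\exp N(\sup\Sigma[P]+\eta)$. The supremum is over admissible $P$ with $\nu_P\in\mathcal F$. Constraints $e(P)\ge e$ and $\Delta(P)\ge\lambda$ may be added when counting minima with that depth and gap.*

The functional (4) is not concave, so its stationary point $P_y$ need not be the maximum. Expanding the square gives

$$\Sigma[P]+y\,e(P)=\mathcal G(y)-D(P|P_y)+\frac\theta2(\tau-y)^2.\tag{5}$$

Let $y$ be stable, let $k\ge0$, and let $Q$ be $P_y$ conditioned on $h>k$. Appendix A shows that every admissible $P$ on $(k,\infty)$ satisfies

$$\frac\theta2[\tau(P)-\tau(Q)]^2\le\Big(1-\frac{\Lambda_y}{3p}\Big)D(P|Q).\tag{6}$$

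Taking $k=0$, we obtain

$$\Sigma[P]\le\Sigma_y-y\,[e(P)-e_y]-\frac{\Lambda_y}{3p}D(P|P_y).\tag{7}$$

Hence $P_y$ is the unique global maximizer among laws of depth at least $e_y$.

For the opposite bound, let $A=2\sup_hP_{gs}(h)h^{1-m}e^{h}$. Let $\mathcal U$ be the set of densities with $P(h)\le Ah^{m-1}e^{-h}$ and $\|P-P_{gs}\|_1\le\epsilon_0$. By dominated convergence, $\Sigma[P]$, $e(P)$ and $\Lambda$ are continuous on $\mathcal U$.

**Lower bound (Appendices B–D).** *We have $\Lambda_{gs}>0$, and the following holds for some $\epsilon_0>0$. Let $P\in\mathcal U$ have as support a compact interval of $(0,\infty)$, and let $\Sigma[P]>0$. For every $\eta>0$, with high probability,*

$$\mathcal N\big(e(P)-\eta,\;\Delta(P)-\eta\big)\ge e^{N(\Sigma[P]-\eta)}.\tag{8}$$

Shifting $h\to h+t$ raises $e(P)$ by at least $t\Lambda/p$ and $\Delta(P)$ by at least $t\Lambda$. Apply (8) to $P_y$, shifted by a small $t$ and truncated at a large field. This matches the upper bound given by (7) and proves the statements on the count. For $y>y_{gs}$ the upper bound is negative, so no minimum is deeper than $e_y$. This completes the proof of Result 1.

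## IV. The spectral density

Let $\lambda_a$ and $\psi^a$ be the eigenvalues and normalized eigenvectors of $M$ at a minimum $S$. Both are recorded by the probability measure

$$\mathcal J_S=\frac1n\sum_{a,i}|\psi^a_i|^2\,\delta_{(\mu_i,\lambda_a)}.$$

For stable $y$, let $\rho_y$ and $\omega$ be associated with $P_y$ through (1), and put $\zeta(\lambda)=\omega(\lambda)-\omega(0)$. In the variable $h=\mu-(p-1)\chi_y$, the limit predicted by Section II B is

$$\mathcal J_y(dh,d\lambda)=\rho_y(\lambda)\,d\lambda\;\frac{s\,P_y(h)\,dh}{|h-\zeta(\lambda)|^2}.\tag{9}$$

**Result 2.** *Let $\epsilon_N\to0$. Then $\mathcal J_S\to\mathcal J_{gs}$ weakly in probability, uniformly over all minima with $X(S)\ge\max X-N\epsilon_N$. In particular, the ground state has spectral density*

$$\rho_{gs}(\lambda)=\frac{p_0}{\Lambda_{gs}^m}\,\lambda^{m-1}\,[1+o(1)],\qquad\lambda\to0,\tag{10}$$

*and its gap tends to zero. The typical minima of Result 1 satisfy the same statements with $\mathcal J_y$.*

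Indeed, by (7), a law with $\Sigma[P]\ge-\epsilon$ and $e(P)\ge e_{gs}-\epsilon$ is within relative entropy $O(\epsilon)$ of $P_{gs}$. The upper bound therefore excludes every other field law among the near-ground states. Appendix A shows that the field law determines $\mathcal J_S$ at all minima simultaneously. The edge behavior (10) is derived in the next section.

## V. The eigenvectors

The behavior of (9) near the edge is known [6,7,13], and we include the short argument. Equation (1) reads

$$\lambda=\zeta\left[1-s\left\langle\frac1{h(h-\zeta)}\right\rangle\right].$$

The function $P_y(h)/h$, extended by zero, is Lipschitz. The bracket therefore tends to $\Lambda_y$ as $\zeta\to0$, and $\zeta=(\lambda/\Lambda_y)[1+o(1)]$. Moreover $\operatorname{Im}\zeta>0$, since otherwise $\langle|h-\zeta|^{-2}\rangle$ would diverge. The last factor in (9) is then a probability measure. It is the average distribution of the weight of a mode of eigenvalue $\lambda$ among sites of field $h$.

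Outside the window $|h\Lambda_y/\lambda-1|\le\epsilon$, its mass tends to $s\langle h^{-2}\rangle=1-\Lambda_y$, by dominated convergence. The window thus carries mass $\Lambda_y+o(1)$. Integrating the Lorentzian shows that this mass is also $[1+O(\epsilon)]P_y(\lambda/\Lambda_y)/\rho_y(\lambda)$. Comparing the two expressions gives (10).

The soft modes of the ground state therefore place a weight $\Lambda_{gs}>0$ on a fraction $O(\lambda^m)$ of the sites.

## VI. Ultra-stable minima

We now constrain the gap itself, with no assumption on how the fields produce it. Define

$$\Sigma(e,\lambda)=\max\{\Sigma[P]:\ P\text{ admissible},\ e(P)\ge e,\ \Delta(P)\ge\lambda\}.\tag{11}$$

**Result 3.** *(a) Let $y$ be stable and $\lambda>0$. Every maximizer for $\Sigma(e_y,\lambda)$ has the form*

$$P(h)\propto h^{m-1}\exp\Big(-\frac{h^2}2+ah-\frac c{h-k}\Big),\quad h>k,\qquad\text{with }k>0,\ c>0.\tag{12}$$

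*(b) As $\lambda\to0$, locally uniformly in $y$, we have $k=(\lambda/\Lambda_y)[1+o(1)]$ and*

$$\Sigma(e_y,\lambda)=\Sigma_y-\frac{p_0}m\Big(\frac\lambda{\Lambda_y}\Big)^m[1+o(1)].\tag{13}$$

*(c) Let $(e,\lambda)$ be close enough to $(e_{gs},0)$. If $\Sigma(e,\lambda)>0$, then $N^{-1}\log\mathcal N(e,\lambda)\to\Sigma(e,\lambda)$ in probability. If $\Sigma(e,\lambda)<0$, then $\mathcal N(e,\lambda)=0$ with high probability.*

The proof is in Appendix E. Since $c>0$, the sharply truncated laws of [6] never maximize (11). At equal depth and gap, the minima they describe are exponentially outnumbered by those described by (12). The exponent $m$ found in [6] for the truncated family does survive in (13): no other way of opening a small gap is cheaper at leading order.

Setting (13) to zero gives the depth $e_{\max}(\lambda)$ of the deepest minimum with gap at least $\lambda$. Taking $N\to\infty$ first and $\lambda\to0$ afterwards,

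$$e_{gs}-e_{\max}(\lambda)=\frac{p_0}{m\,y_{gs}}\Big(\frac\lambda{\Lambda_{gs}}\Big)^m[1+o(1)].\tag{14}$$

## VII. Discussion

For every $m,p\ge3$, the ground-state energy of the vector $p$-spin glass is given exactly by the 1RSB solution, with a strictly positive replicon. This is unlike the Ising case. All minima with that energy per spin are gapless and have condensed soft modes, which is unlike the spherical case. Gapped minima exist arbitrarily close to the ground state, at the price (14).

The results have two limits. First, the lower bound on the count is proved only in a window above the ground state, and we have not estimated its width. In the rest of the stable band, $\Sigma_y$ and (11) are proved only as upper bounds. Second, we take $N\to\infty$ before $\lambda\to0$. The localization on a single site of the very lowest modes, predicted in [6] at the scale $\lambda\sim N^{-1/m}$, is not proved here.

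## Appendix A: Upper bound on the number of minima

**The first moment.** The standard bound on the injective norm of a Gaussian tensor gives, with high probability,

$$\|\partial^jX\|\le CN^{1-j/2}\quad\text{on the ball }|S|^2\le N,\qquad j=1,2,3.\tag{A1}$$

We may thus impose $\sum_i\mu_i^2\le CN$. The field laws then lie in a weakly compact set on which $\bar\mu$ is continuous.

The gradient at $S$ has covariance $I+(p-1)SS^T/N$, with inverse $I-\theta SS^T/N$. For any weight $F\ge0$, the Kac–Rice formula [14] gives

$$\mathbb E\sum_{S\text{ stationary}}F(S)=|\mathbb S^{m-1}|^N\int d\mu\,\gamma(\mu)\,\mathbb E\big[F\,|\det M|\;\big|\;\mu\big],\tag{A2}$$

$$\gamma(\mu)=p^{-1/2}(2\pi)^{-mN/2}\exp\Big(-\frac12\sum_i\mu_i^2+\frac{\theta N}2\bar\mu^2\Big).$$

Take $\mu$ with empirical law near $\nu$. For bounded Lipschitz $\phi_1,\phi_2$, Gaussian concentration shows that $n^{-1}\operatorname{tr}[\phi_1(\operatorname{diag}\mu)\phi_2(M)]$ deviates from its limit with probability at most $e^{-cN^2}$. The other factors in (A2) are $e^{O(N)}$, by the Cauchy–Schwarz inequality for the determinant.

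With high probability, therefore, every minimum has $\mathcal J_S$ close to the prediction of Section II B. In particular, only laws $\nu_P$ with $P$ admissible contribute, and a gap $\lambda$ requires $\Delta(P)\ge\lambda$.

At a minimum, $\det M\le\exp\operatorname{tr}\log(\epsilon+M_+)$. This trace has Lipschitz constant $O(1/\epsilon)$ in the Gaussian entries, so its fluctuations do not affect the exponential rate. Letting $\epsilon\to0$, the determinant contributes at most $e^{NL(P)+o(N)}$.

Sanov's upper bound for the $\mu$ integral, together with (3), gives the rate

$$-D(P|P_0)+\frac12\langle h\rangle^2-\frac{\bar\mu^2}{2p}+\frac{p-1}2\chi^2,\qquad\bar\mu=\langle h\rangle+(p-1)\chi.$$

This equals (4). A finite covering and Markov's inequality finish the proof.

**Proof of (6).** Write $Q\propto e^{-V}$, with $V(h)=h^2/2-yh-(m-1)\log h$. Let $x\sim Q$, and let $T=T(x)$ be the increasing map carrying $Q$ to $P$. The transport inequality of [15] states that

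$$D(P|Q)\ge\mathbb E\,[V(T)-V(x)-V'(x)(T-x)].$$

Put $u=T/x$. We use the elementary bounds

$$u-1-\log u\ge\frac{3(u-1)^2}{2(2u+1)}\ge\frac{3(u-1)^2}{2(u^2+2)}.$$

They give

$$2D(P|Q)\ge\mathbb E\Big[(T-x)^2+(m-1)\frac{3(u-1)^2}{u^2+2}\Big].$$

Also $\tau(P)-\tau(Q)=\mathbb E[T-x+(m-1)(u-1)/T]$. By the Cauchy–Schwarz inequality,

$$[\tau(P)-\tau(Q)]^2\le2D(P|Q)\big[1+\tfrac13\kappa(Q)+\tfrac23\kappa(P)\big].$$

Inserting $\kappa(Q)\le\kappa_y$ and $\kappa(P)\le1/(p-1)$ gives (6).

## Appendix B: Global stability of the 1RSB solution

Fix $y>0$ and write $\alpha=\chi_y/y$, so that $\langle h\rangle=y(1+\alpha)$. For $x\in\mathbb R^m$ define

$$\Phi(r,x)=\frac1y\log\mathbb E\,e^{y|x+\sqrt{1-r}\,g|}.$$

Let $(B_r)_{0\le r\le1}$ be Brownian motion in $\mathbb R^m$ reweighted by $e^{y|B_1|}$. Then $|B_1|\sim P_y$, and $B_r$ has the law of $rB_1+\sqrt{r-r^2}\,g$. Its drift is $y\nabla\Phi$, where $\nabla\Phi(r,B_r)=\mathbb E[\hat B_1|B_r]$ and a hat denotes a unit vector.

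Put $\Gamma(r)=\mathbb E|\nabla\Phi(r,B_r)|^2$. Itô's formula gives

$$\Gamma'=\mathbb E|\nabla^2\Phi|^2,\qquad\mathbb E\,\Phi(r,B_r)=\Phi(0,0)+\frac y2\int_0^r\Gamma.\tag{B1}$$

At $r=1$ this yields $\Sigma_y=\frac{y^2}2(\theta-\int_0^1\Gamma)$. We shall prove that, at $y=y_{gs}$,

$$\Lambda_{gs}>0\qquad\text{and}\qquad F(r):=\theta r^{1/\theta}-\int_0^r\Gamma>0\quad\text{for }0<r<1.\tag{B2}$$

The second statement is the analogue of the optimality criterion for a Parisi measure.

**1. Moment ratios.** The ratios $\ell_j=Z_j/Z_{j-1}$ increase with $j$, by the Cauchy–Schwarz inequality. Integration by parts gives $\ell_1>y$ and $\ell_{j+1}=y+j/\ell_j$. Since $\chi=(m-1)/\ell_{m-1}$ and $\kappa=\chi/\ell_{m-2}$, we get

$$\kappa\le\frac{\alpha}{1+\frac{m-3}{m-1}\alpha},\qquad\text{and}\quad\kappa<\frac2{1+y^2}\ \text{ if }m=3.\tag{B3}$$

**2. A lower bound on $\Gamma$.** We claim that

$$1-\Gamma(r)\le\kappa\,\frac{1-r}r.\tag{B4}$$

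Fix a unit vector $\mathbf u$ and let $U(a)=\mathbb E|a\mathbf u+g|$. Estimating $\hat B_1$ by $\hat B_r$ gives

$$1-\Gamma\le\mathbb E|\hat B_1-\hat B_r|^2=2\big\langle1-U'\big(h\sqrt{r/(1-r)}\big)\big\rangle.$$

The heat equation gives $U(a)=a+\frac{m-1}2\int_0^1\mathbb E|a\mathbf u+\sqrt t\,g|^{-1}dt$. The Gaussian integral representation of $|x|^{-1}$ gives

$$\mathbb E|a\mathbf u+\sqrt t\,g|^{-1}=\sqrt{\frac2\pi}\int_0^{1/\sqrt t}(1-tv^2)^{(m-3)/2}e^{-v^2a^2/2}dv.$$

For $m\ge3$, the derivative of this expression in $a$ is at least $-1/a^2$. Hence $1-U'(a)\le(m-1)/(2a^2)$, which proves (B4).

**3. Shape of $\Phi$.** Fix $0<r<1$ and write $\Phi=\phi(t)$ with $t=|x|$. The function $\phi$ is increasing and convex. We show that $\phi'(t)/t$ is nonincreasing.

Let $\sigma^2=1-r$ and $v=t^2/2\sigma^2$. A noncentral chi-square law is a Poisson mixture of central ones, so

$$e^{y\phi}=e^{-v}\sum_jc_j\frac{v^j}{j!},\qquad c_j=\frac{Z_{m+2j-1}(y\sigma)}{Z_{m+2j-1}(0)}.$$

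By step 1, $c_{j+1}/c_j=\ell/(\ell-y\sigma)$ with $\ell=\ell_{m+2j+1}(y\sigma)$, so this ratio decreases with $j$. Now $1+y\sigma^2\phi'(t)/t$ is the mean of $c_{j+1}/c_j$ under the weights $c_jv^j/j!$. These weights increase stochastically with $v$, which proves the claim.

**4. A differential inequality.** We prove that

$$r\,\Gamma'\ge\Gamma\Big(1-\frac\Gamma{1+\alpha}\Big).\tag{B5}$$

The density of $B_r$ is proportional to $e^{-|x|^2/2r+y\Phi}$. Hence $\mathbb E\operatorname{div}V=\mathbb E\,V\cdot(x/r-y\nabla\Phi)$ for a vector field $V$. Since $\mathbb E\,x\cdot\nabla\Phi=r\langle h\rangle$, we find $\mathbb E\operatorname{tr}\nabla^2\Phi=\langle h\rangle-y\Gamma$.

Choose $V=\nabla\Phi-cx$, with $c=\Gamma/(r\langle h\rangle)$. Then $\mathbb E\,V\cdot\nabla\Phi=0$ and $c\,\mathbb E\,V\cdot x=-\mathbb E|V|^2$. Therefore

$$\Gamma'-c\,(\langle h\rangle-y\Gamma)=\mathbb E|\nabla V|^2+c\,\mathbb E\operatorname{div}V=\mathbb E|\nabla V|^2-\frac1r\,\mathbb E|V|^2.$$

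It remains to show that the right side is nonnegative. Write $V=f(t)\hat x$, so that $|\nabla V|^2=f'^2+(m-1)f^2/t^2$.

The radius $t=|B_r|$ has the law of $|rh\mathbf u+\sqrt{r-r^2}\,g|$. This is a $\sqrt r$-Lipschitz function of $(h,g)$, whose law is more log-concave than a standard Gaussian. The Brascamp–Lieb inequality [16] thus gives $\operatorname{Var}\xi(t)\le r\,\mathbb E\,\xi'(t)^2$ for every smooth $\xi$.

By step 3, $f$ changes sign once, from positive to negative, and $\phi'$ is positive and increasing. So $\mathbb Ef\phi'=0$ implies $\mathbb Ef\ge0$. We also have $\mathbb E\,tf\le0$.

Let $\xi=t-\beta t^2$, with $\beta=\mathbb Et/\mathbb Et^2$. Then $\mathbb E\xi=0$ and $\mathbb E\xi^2\le r\,\mathbb E(1-2\beta t)^2=r$. It follows that

$$0\le\mathbb Ef\le\mathbb E[\xi f/t]\le\big(r\,\mathbb E f^2/t^2\big)^{1/2}.$$

Thus $\mathbb Ef^2=\operatorname{Var}f+(\mathbb Ef)^2\le r\,\mathbb E|\nabla V|^2$, which proves (B5).

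Put $w(r)=\Gamma/(1+\alpha-\Gamma)$. Inequality (B5) says that $w(r)/r$ is nondecreasing. Integrating,

$$\int_0^r\Gamma\le r\,\Gamma(r)\,\Theta(w(r)),\qquad\Theta(w)=\int_0^1\frac{(1+w)x}{1+wx}dx=\frac{1+w}{w^2}\,[w-\log(1+w)].\tag{B6}$$

The function $\Theta$ increases from $1/2$ to $1$. By (B6), $\Sigma_y>0$ for small $y$, and by (B4), $\Sigma_y<0$ for large $y$. So $y_{gs}$ exists.

**5. Proof of (B2).** Take $y=y_{gs}$. Set $\alpha_0=1/(p-1)$ for $p\ge4$, and $\alpha_0=4/7$ for $p=3$. In both cases $\Theta(1/\alpha_0)<\theta$. For $p\ge4$ this is the inequality $\log p>2-3/p+1/p^2$. For $p=3$ it follows from $\log(11/4)>1.01$.

Suppose that $r=q^{p-1}\in(0,1]$ satisfies $\Gamma(r)=q$ and $F(r)\le0$. Then (B6) gives $w(r)>1/\alpha_0$, that is,

$$\frac1q<x:=\frac{1+\alpha_0}{1+\alpha}.\tag{B7}$$

The point $r=1$ satisfies these conditions, so $\alpha<\alpha_0$ and $x>1$. We next show that

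$$\kappa\sum_{j=1}^{p-1}x^j<1.\tag{B8}$$

- If $p\ge4$, use $\kappa\le\alpha$. Each $\alpha x^j$ increases with $\alpha$ on $[0,\alpha_0]$, so the sum is less than $(p-1)\alpha_0=1$.
- If $p=3$ and $m\ge4$, use $\kappa\le3\alpha/(3+\alpha)$. Both terms again increase on $[0,4/7]$, so the sum is at most $24/25$.
- If $m=p=3$, we first locate $y_{gs}$. At $y=2$ we have $Z_0>18$, $Z_2=2+5Z_0$ and $Z_3=6+14Z_0$. Thus $D(P_2|P_0)=2Z_3/Z_2-\log(Z_2/\sqrt{\pi/2})<5.61-4.29<4/3$, and $\Sigma_2>0$. Hence $y_{gs}>2$ and $\kappa\le\min(\alpha,2/5)$. The resulting bound on the sum is largest at $\alpha=2/5$, where $x=55/49$ and the bound is below $0.96$.

Since $x>1$, (B8) gives $\Lambda_{gs}>0$.

Finally, $F(0)=F(1)=0$ and $F'=q-\Gamma$. If $F$ were not positive on $(0,1)$, it would have an interior minimum with $\Gamma=q$ and $F\le0$. At that point (B4) reads $1\le\kappa\sum_{j=1}^{p-1}q^{-j}$. This contradicts (B7) and (B8).

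## Appendix C: The landscape around a minimum

Let $P$ be as in the lower bound. Let $\mathcal B$ be the set of $\mu\in\mathbb R^N$ whose ordered entries lie within $\eta_1$ of the quantiles of $\nu_P$. We condition on $\partial_iX(S)=\mu_iS_i$ with $\mu\in\mathcal B$, and put $h_i=\mu_i-(p-1)\chi$. The conditioned field differs from an unconditioned copy by $q^{p-1}v\cdot(S'-\theta qS)$, with $|v|\le C\sqrt N$, so (A1) still holds.

We show that, with high probability and uniformly in $\mu\in\mathcal B$,

$$X(S')<X(S)\quad\text{whenever }|q(S,S')|\ge\delta,\tag{C1}$$

except for $S'=S$ and, when $p$ is even, $S'=-S$.

The constants are chosen in this order. We first require $\Lambda\ge\Lambda_{gs}/2$ on $\mathcal U$. We then fix a small $\delta$ depending only on $m$ and $p$, and decrease $\epsilon_0$. Finally we fix $P$ and take $\eta_1$ small. Below, $o(1)$ vanishes as $N\to\infty$ and then $\eta_1\to0$.

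**1. Nearby configurations.** Let $d=S'-S$, so that $S_i\cdot d_i=-|d_i|^2/2$. The component of $d$ along $S$ has norm $|d|^2/(2\sqrt N)$. Taylor's formula and (A1) give

$$2[X(S)-X(S')]=\sum_i\mu_i|d_i|^2-d\cdot Wd+O(|d|^3/\sqrt N),$$

where $W$ is a GOE matrix on $\mathbb R^{mN}$ with off-diagonal variance $(p-1)/N$.

On unit vectors $x$, the increments of $x\cdot Wx$ are dominated by those of $2\sqrt{(p-1)/N}\,g\cdot x$. Apply the Sudakov–Fernique inequality to the vectors $x=d/|d|$ with $0<|d|^2\le\epsilon N$. For any numbers $u_i>0$ it gives

$$\mathbb E\sup_x\Big[x\cdot Wx-\sum_iu_i|x_i|^2\Big]\le\frac sN\sum_i\frac1{u_i}+C\epsilon^{3/8}.\tag{C2}$$

The first term comes from completing the square in the transverse components. The second bounds the longitudinal ones. Indeed, Hölder's inequality and $|d_i|\le2$ give

$$\sum_i|g_i\cdot S_i|\,|d_i|^2\le C\Big(\sum_i|g_i\cdot S_i|^8\Big)^{1/8}|d|^{7/4}.$$

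The supremum in (C2) concentrates on the scale $N^{-1/2}$.

Consider the shell $\epsilon N/2<|d|^2\le\epsilon N$. Take $k=c_1\epsilon^{1/m}$ and $u_i=\max(h_i,2k)-k$. Then

$$\mu_i=u_i+k+s\langle h^{-1}\rangle-(2k-h_i)_+,\qquad\frac1{u_i}-\frac1{h_i}\le\frac k{h_i^2}\Big[1+\min\Big(1,\frac{2k}{h_i}\Big)\Big].$$

At most $CNk^m$ sites have $h_i<2k$. Combining these facts, on the whole shell,

$$\frac{2[X(S)-X(S')]}{|d|^2}\ge k\Big[\Lambda-s\big\langle h^{-2}\min(1,2k/h)\big\rangle-Cc_1^m\Big]-C\epsilon^{3/8}-o(1).$$

The average in the bracket tends to zero with $k$, uniformly on $\mathcal U$. Also $1/m<3/8$. The right side is therefore positive for all $\epsilon\le2\delta$, once $c_1$ and then $\delta$ are small.

When $2k<\min_ih_i$, the term $(2k-h_i)_+$ is absent, and the estimate covers all $0<|d|^2\le\epsilon N$. Finitely many dyadic shells thus prove (C1) for $q\ge1-\delta$.

For purely transverse $x$, the last term of (C2) is absent. Taking $u_i=h_i-k$ with $k<\inf\operatorname{supp}P$ then shows that the gap is at least $\Delta(P)-o(1)$. By (2) and $\Lambda>0$, we have $\Delta(P)>0$.

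**2. Distant configurations.** Consider the band of configurations $S'$ at overlap $q\in[0,1]$ with $S$, and let $r=q^{p-1}$. On this band the conditional mean is

$$r\sum_i(\mu_i-\theta\bar\mu)\,S_i\cdot S_i',\qquad\mu_i-\theta\bar\mu=h_i-\theta\tau+o(1).$$

The centered part $Y$ has covariance $N[R^p/p-r^2R+\theta r^2q^2]$, where $R$ is the overlap of two points of the band.

Take $y=y_{gs}$ in $\Phi$. For arbitrary vectors $b_i$, Guerra's bound [17] gives

$$\frac1N\mathbb E\max_{S'}\Big[Y+\sum_ib_i\cdot S_i'\Big]\le\frac1N\sum_i\mathbb E\,\Phi\big(r,b_i+\sqrt{r-r^2}\,g\big)-\frac{y\theta}2(1-q^p)+o(1).\tag{C3}$$

We recall the derivation in this setting. Let $(u_\gamma)$ be a Poisson process of intensity $e^{-yu}du$. On a finite net of the band, at inverse temperature $\beta>y$, interpolate between

$$Y(S')+\sqrt{N\theta(1-q^p)}\,z_\gamma\qquad\text{and}\qquad\sum_iS_i'\cdot\big(\sqrt{r-r^2}\,g_i+\sqrt{1-r}\,g_{i\gamma}\big).$$

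Here $z_\gamma$, $g_i$ and $g_{i\gamma}$ are independent standard Gaussians, and $u_\gamma+\sum_ib_i\cdot S_i'$ is added to both fields.

Up to an additive constant, the two covariances differ by $N$ times the excess of $R^p/p$ over a tangent line. The tangent is taken at $1$ if $\gamma=\gamma'$, and at $q$ otherwise. This excess vanishes on the diagonal, and it is nonnegative if $p$ is even or $R\ge0$.

For odd $p$ we use Talagrand's positivity principle [18]. It states that a random perturbation of size $O_\epsilon(\sqrt N)$ makes the probability of $R\le-\epsilon$ at most $\epsilon$, uniformly over measures on the sphere.

Averaging over the Poisson process replaces each independent family $Y_\gamma$ by $y^{-1}\log\mathbb Ee^{yY_\gamma}$. Letting $N\to\infty$, then $\beta\to\infty$, and then refining the net gives (C3).

Now take $b_i=rh_iS_i$. The maximum of $X/N$ on the band is at most $b(q,P)+o(1)$ in expectation, where

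$$b(q,P)=-\theta\tau q^p-\frac{y\theta}2(1-q^p)+\Big\langle\mathbb E\,\Phi\big(r,rh\mathbf u+\sqrt{r-r^2}\,g\big)\Big\rangle.$$

By (B1) and (B2), $b(q,P_{gs})=e_{gs}-\frac y2F(r)<e_{gs}$ for $0<q<1$.

For even $p$, negative overlaps follow by symmetry. For odd $p$ and overlap $-q$, the mean can be written as

$$r\sum_i(h_i-2\theta\tau)S_i\cdot S_i'-N\theta\tau q^p+o(N).$$

The same bound therefore holds with $h$ replaced by $h-2\theta\tau$. At $P_{gs}$ this replacement lowers the bound, strictly when $q=1$. Indeed, the expectation in $b$ is an even function of $h$ that increases with $|h|$. Moreover $P_y(\theta y+x)>P_y(\theta y-x)$ for every $x>0$, because $\theta<1$.

These bounds are continuous in $q$ and $P$. For small $\epsilon_0$, they stay below $e(P)$ by a fixed amount for all the remaining overlaps in (C1). Gaussian concentration gives the bound with high probability on a finite net of overlaps. Any intermediate overlap can be raised to the net by turning a small fraction of the spins, and (A1) controls the resulting change in $X$. This proves (C1).

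## Appendix D: Lower bound on the number of minima

Call a minimum *good* if:

- its fields $\mu$ lie in $\mathcal B$;
- it satisfies (C1);
- its gap exceeds $\Delta(P)-\eta$;
- $\det M>e^{N(L(P)-\eta)}$.

Given $\mu\in\mathcal B$, the last three properties hold with probability $1-o(1)$. For the determinant, this follows from the convergence of the spectrum, which stays in a compact subset of $(0,\infty)$.

Define the weighted count

$$\mathcal W=\sum_{S\text{ good}}\frac1{\det M(S)}.$$

The weight cancels the determinant in (A2), so

$$\mathbb E\mathcal W=[1+o(1)]\,I,\qquad I=|\mathbb S^{m-1}|^N\int_{\mathcal B}\gamma(\mu)\,d\mu.$$

An independent sample from $\nu_P$ lies in $\mathcal B$ with high probability. Changing measure to such a sample gives $I\ge e^{N(\Sigma[P]-L(P)-\eta)}$ for small $\eta_1$.

By (C1), two good minima either coincide (up to sign, for even $p$) or have $|q|<\delta$. Pairs of the first kind contribute at most $2e^{-N(L(P)-\eta)}\mathbb E\mathcal W$ to $\mathbb E\mathcal W^2$. This is $o(I^2)$ when $2\eta<\Sigma[P]$.

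For the other pairs, the weights cancel both determinants in the two-point Kac–Rice formula. Their contribution is at most $I^2\,\mathbb E[\mathcal R\,\mathbf 1_{|q|<\delta}]$. Here $\mathcal R$ is the joint density of the two gradients divided by the product of their densities. The expectation is over uniform $S,S'$, and over independent $\mu,\mu'$ drawn from $\gamma$ normalized on $\mathcal B$.

The cross-covariance of the two gradients is

$$K=q^{p-1}I+(p-1)q^{p-2}S'S^T/N,$$

with norm $O(|q|)$. Let $v_i=(\mu_i-\theta\bar\mu)S_i$, and define $v'$ likewise. Expand the inverse of the joint covariance to first order in $K$. The exact remainder is positive semidefinite, so

$$\log\mathcal R\le v\cdot Kv'+C\|K\|_{HS}^2\le C|q|\,(1+U),$$

$$U=\frac1N\big[(S\cdot S')^2+(v\cdot S')^2+(S\cdot v')^2+(v\cdot v')^2\big].$$

Given $\mu$ and $\mu'$, the four scalar products are linear combinations of the independent, bounded, symmetric variables $S_i\cdot S_i'$. Fourth moments are uniformly bounded on $\mathcal U$. Hoeffding's inequality therefore gives $\mathbb Ee^{cU}\le C$, with constants depending only on $m$ and $p$.

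Since $q\to0$ in probability, uniform integrability gives $\mathbb E[\mathcal R\,\mathbf 1_{|q|<\delta}]\le1+o(1)$ for small $\delta$. Hence $\mathbb E\mathcal W^2\le[1+o(1)]I^2$, and $\mathcal W/I\to1$ in probability.

The number of good minima is at least $\mathcal We^{N(L(P)-\eta)}$. As $\eta$ is arbitrary, (8) follows.

## Appendix E: The variational problem for gapped minima

The maximum in (11) is attained. By (7), a maximizing sequence has bounded relative entropy. Along it, $\langle h\rangle$ and $\chi$ are weakly continuous, by uniform integrability, and the constraints are closed.

**Proof of (a).** Let $P$ be a maximizer, and let $k$ attain the maximum in (2). Since $0<\lambda\le k\Lambda$, both $k$ and $\Lambda$ are positive.

Put $\omega_0=(p-1)\chi$ and $\omega_1=\omega_0+k$. Consider the convex set of laws $\nu$ on $(\omega_1,\infty)$ with

$$\int\mu\,d\nu\ge pe,\qquad s\int\frac{d\nu}{\mu-\omega_1}\le\omega_1-\lambda.$$

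It contains $\nu_P$, and all its members satisfy the depth and gap constraints. A shift makes both inequalities strict.

In terms of $\nu$, the functional $\Sigma$ is a constant plus the differential entropy plus $-\frac12\int\mu^2d\nu+\frac\theta2\bar\mu^2+L$. The expression

$$L=(m-1)\Big[\int\log(\mu-\omega_0)\,d\nu+\frac{\omega_0^2}{2s}\Big]$$

is stationary in $\omega_0$, nondegenerately because $\Lambda>0$. Its variation in $\nu$ is therefore $(m-1)\log(\mu-\omega_0)$.

Linearizing $L$ and $\bar\mu^2$ at $\nu_P$ shows that $\nu_P$ minimizes, over this convex set, the entropy relative to the density proportional to $(\mu-\omega_0)^{m-1}e^{-\mu^2/2+\theta\bar\mu\mu}$. Lagrange duality gives (12) with $c\ge0$. If $c$ were zero, $\langle(h-k)^{-1}\rangle$ would diverge, so $c>0$.

**Proof of (b).** Fix $\epsilon>0$. Let $Q$ be $P_{y'}$ conditioned on $h>k$, with $k=(1+\epsilon)\lambda/\Lambda_y$. Since $e(Q)=e_{y'}+O(k^{m-1})$, we can choose $y'=y+O(k^{m-1})$ so that $e(Q)=e_y$.

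Evaluating (2) at $k/(1+\epsilon/2)$ gives $\Delta(Q)\ge\lambda$ for small $\lambda$, by dominated convergence. Equation (5) and the convexity of $\mathcal G$ then give

$$\Sigma[Q]\ge\Sigma_y+\log P_{y'}(h>k)=\Sigma_y-\frac{p_0k^m}m[1+o(1)].$$

Conversely, let $P$ be a maximizer, and now let $k=\inf\operatorname{supp}P$. The bound just proved and (7) give $D(P|P_y)=O(\lambda^m)$, so $k=O(\lambda)$. Fatou's lemma gives $\Lambda(P)\le\Lambda_y+o(1)$, and hence $k\ge\lambda/(\Lambda_y+o(1))$.

Let $Q$ be $P_y$ conditioned on $h>k$. Then $D(P|P_y)=D(P|Q)-\log P_y(h>k)$. Integration by parts gives $\tau(Q)-y=Q(k)=O(k^{m-1})$. Equations (5) and (6) therefore yield

$$\Sigma[P]\le\Sigma_y+\log P_y(h>k)+O(k^{2m-2}).$$

Since $2m-2>m$, the two bounds match as $\epsilon\to0$. This proves (13) and the asymptotics of $k$.

**Proof of (c).** The upper bound is that of Section III, and the case $\lambda=0$ is Result 1.

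As $(e,\lambda)\to(e_{gs},0)$ with $\lambda>0$, the maximizers converge to $P_{gs}$ in total variation, and $k\to0$. The functions $1$, $h$ and $1/h$ are linearly independent on $[1,2]$. In (12) we must therefore have $a\to y_{gs}$ and $c\to0$, with the normalization tending to $p_0$.

Close enough to $(e_{gs},0)$, a maximizer thus stays in $\mathcal U$ after a small shift and a truncation at a large field. The modified law has depth above $e$, edge above $\lambda$, and complexity arbitrarily close to $\Sigma(e,\lambda)$. Applying (8) to it completes the proof.
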